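# On the Optimality of Artificial-Noise-Aided Secure MIMO Transmission in Slow Fading Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a slow fading multi-antenna wiretap channel in which the transmitter knows the intended channel but only the statistics of a Rayleigh eavesdropper. For arbitrary numbers of antennas at the three terminals, we determine the secrecy outage capacity exactly once the signal-to-noise ratio (SNR) of the intended receiver exceeds a finite threshold. The capacity is achieved by Gaussian signaling with Gaussian artificial noise in the null space of the intended channel. The converse covers every stochastic encoder, including those with non-Gaussian, coded or message-dependent noise. It rests on an extremal inequality for two non-degraded eavesdroppers and on a geometric comparison of the sets of channels that different codes protect. We also determine the form of the optimal noise covariance in two antenna regimes, and show that the designs of Zhang, Zhou and McKay attain the information-theoretic limit above the threshold.

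## I. Introduction

A passive eavesdropper does not report her channel, so a transmitter cannot steer its signal away from her. It can instead fill the directions that the intended receiver does not hear with noise. Most work on this technique fixes the signal model and tunes its parameters. This paper asks whether any other way of encoding can do better.

### A. Background and Previous Work

The wiretap channel was introduced in [1] and solved for general discrete memoryless channels in [2]. When all channel matrices are known, the secrecy capacity of the Gaussian multi-antenna channel is achieved without artificial noise [3]–[6]. Goel and Negi [7] proposed artificial noise for an unknown eavesdropper.

In slow fading, performance is measured by the probability that secrecy fails [8]. Under this criterion, Zhang, Zhou and McKay [9] found the best power split and code rates for a single-antenna receiver and a noiseless single-antenna eavesdropper. Related designs appear in [10] and, for a multi-antenna eavesdropper, in [11]. These are optimizations within a family of Gaussian schemes.

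Converse results are more limited. Artificial noise has been compared asymptotically with the capacity for a known eavesdropper [3], [4], [12]. Compound secrecy capacities are known under degradedness [13] or when a single worst eavesdropper determines the answer [14]. For arbitrarily varying eavesdroppers, the secure degrees of freedom are known [15].

### B. Approach and Contributions

The problem has two difficulties. The possible eavesdroppers are ordered neither among themselves nor relative to the intended receiver. In addition, the code chooses which eavesdroppers to protect, and the protected set need not be convex or symmetric. Our results are as follows.

- Above a finite SNR threshold, null-space artificial noise achieves the secrecy outage capacity exactly, for every antenna configuration (Theorem 1).
- The underlying comparison holds at every blocklength. Any competitive encoder can be replaced by a Gaussian design whose outage probability is no larger (Proposition 2).
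- With one data stream, it is optimal to spread the noise equally over a subspace. Against a noiseless eavesdropper with as many antennas as the null space has dimensions, isotropic noise is optimal for any number of streams (Proposition 3).

The closest converse that we know of is due to Leroy, Arbi, Geller and Rioul [16]. They prove Gaussian optimality for secrecy outage when there is one transmit antenna, or when the intended channel is less noisy than every realization of the eavesdropper's channel. Artificial noise is not needed in either case, and neither case covers a multi-antenna transmitter facing a Rayleigh eavesdropper.

Our use of intermediate receivers is in the spirit of channel enhancement [6] and auxiliary receivers [17]. We also use the exchangeability of a signal and a posterior sample (the Nishimori identity), the entropic Brascamp–Lieb inequality [18], [19], and Anderson's inequality [20], applied row by row as in [21].

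## II. System Model and Performance Metric

Alice has $N$ antennas and Eve has $M$. Over a block of $n$ channel uses, Bob and Eve receive

$$
y_i=\sqrt P\,Hx_i+n_{b,i},\qquad z_i=\sqrt P\,Gx_i+n_{e,i},\qquad \frac1n\sum_{i=1}^n\mathbb E\|x_i\|^2\le1 .
$$

The noises are independent and white, with laws $\mathcal{CN}(0,I)$ and $\mathcal{CN}(0,\sigma_e^2I)$. The matrix $H$ has rank $r\ge1$ and is known to everyone. The matrix $G$ has i.i.d. $\mathcal{CN}(0,1)$ entries, stays fixed over the block, and is known only to Eve. We allow $\sigma_e=0$, the worst case considered in [9].

Let $T$ be the diagonal matrix of the $r$ nonzero eigenvalues of $PH^\dagger H$. Let $\tau$ be the smallest of them, and put $\nu=\sigma_e^2/P$. After unitary changes of coordinates and a rescaling at Eve, the input is $(u,v)\in\mathbb C^r\times\mathbb C^{N-r}$ and

$$
Y=T^{1/2}u+n_b,\qquad Z_G=G_1u+G_2v+n_e,\qquad n_e\sim\mathcal{CN}(0,\nu I). \tag{1}
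$$

Symbols such as $u$ and $Y$ denote whole blocks, on which matrices act letter by letter. **All entropies, mutual informations, divergences and second moments are divided by $n$.** For example, $\mathbb E[uu^\dagger]$ means $n^{-1}\sum_i\mathbb E[u_iu_i^\dagger]$. Logarithms are natural and matrix norms are Frobenius norms.

### A. Gaussian Signaling with Artificial Noise

A *design* is a pair of positive semidefinite matrices $(K,Q)$ with $\operatorname{tr}K+\operatorname{tr}Q\le1$. It uses a Gaussian codebook of covariance $K$ for $u$ and independent noise $v\sim\mathcal{CN}(0,Q)$. The mutual informations at Bob and Eve are

$$
I_b=\log\det(I+T^{1/2}KT^{1/2}),\qquad I_e=\log\det(I+\Xi^{-1}G_1KG_1^\dagger),
$$

where $\Xi=G_2QG_2^\dagger+\nu I$. We set $I_e=\infty$ if $\Xi$ is singular. Define

$$
p_{\rm AN}(R)=\inf_{(K,Q)}\Pr(I_b-I_e<R),\qquad C_{\rm AN}(\epsilon)=\sup\{R\ge0:p_{\rm AN}(R)\le\epsilon\}, \tag{2}
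$$

with $\sup\emptyset=0$.

### B. Secrecy Outage Capacity

A code consists of a uniform message $W$, an arbitrary stochastic encoder obeying the power constraint, and a decoder for Bob. A rate $R$ is *$\epsilon$-achievable* if, for every $\delta>0$ and all large $n$, some code has at least $e^{nR}$ messages, error probability at most $\delta$, and

$$
\Pr\nolimits_G\big(I(W;Z_G)>\delta\big)\le\epsilon+\delta .
$$

Here the mutual information is evaluated for each fixed $G$. The secrecy outage capacity $C(\epsilon)$ is the supremum of the $\epsilon$-achievable rates.

## III. Optimality of Artificial Noise

### A. The Capacity

The main result is stated next and proved in Appendix C.

**Theorem 1.** *Fix $N\ge r\ge1$, $M\ge1$, $\epsilon\in(0,1)$ and $0\le\nu_0\le\nu_1<\infty$, with $\nu_0>0$ if $M>N-r$. There is a finite $\tau_0$, depending only on these numbers, such that*

$$
C(\epsilon)=C_{\rm AN}(\epsilon)\qquad\text{whenever }\tau\ge\tau_0\text{ and }\nu\in[\nu_0,\nu_1].
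$$

We note the following points.

- If $M\le N-r$, the theorem applies to any fixed $H$ and $\sigma_e\ge0$ at all sufficiently large $P$. The threshold does not depend on the condition number of $H$.
- If $M>N-r$, it applies to any fixed $P$ and $\sigma_e>0$ once the intended channel is strong enough. Eve may have more antennas than Alice.
- The same capacity holds under strong secrecy, since the codes in Appendix C make the unnormalized leakage vanish outside the outage event.

### B. The Converse

The converse has an analytic part and a geometric part. For the first, consider the normalized channel

$$
Y=u+n_0,\qquad Z_A=Au+w,\qquad A\in\mathbb C^{M\times r}. \tag{3}
$$

Here $W$ takes finitely many values, and $(W,u,w)$ has any joint law with

$$
\mathbb E[uu^\dagger]=I,\qquad \mathbb E[ww^\dagger]=I,\qquad \mathbb E[uw^\dagger]=0 .
$$

The noise $n_0$ is independent of them and i.i.d. $\mathcal{CN}(0,\Sigma)$, with $0\prec\Sigma\preceq\sigma^2I$. Put

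$$
f(A)=I(W;Y)-I(W;Z_A),\qquad I_b=\log\det(I+\Sigma^{-1}),\qquad \varphi(A)=\log\det(I+A^\dagger A).
$$

The Gaussian secrecy rate is $I_b-\varphi(A)$. An encoder can exceed it for one $A$. The next result, proved in Appendix A, shows that it then loses on the opposite ray.

**Proposition 1.** *Let $A_2=-\theta A_1$ with $\theta\in[1/2,2]$. Suppose that $I+A_j^\dagger A_j\preceq bI$ for $j=1,2$ and that $\sigma^2\le2^{-11}b^{-2}$. If $k_1,k_2\in[1/2,3/2]$ and $k_1+k_2=2$, then, for every $n$,*

$$
\sum_{j=1}^2k_j\big[f(A_j)-I_b+\varphi(A_j)\big]\le8\sigma^2\|k_1A_1+k_2A_2\|^2 . \tag{4}
$$

Appendix B turns (4) into a comparison of probabilities for the original channel (1).

**Proposition 2.** *Fix $N,M,r,\nu_1$ and $c_0,p_0>0$. There is a finite $\tau_0$ such that the following holds for $\tau\ge\tau_0$, $\nu\le\nu_1$ and every blocklength. If $R\ge\log\det T-c_0$ and an encoder satisfies*

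$$
q:=\Pr\nolimits_G\big(I(W;Y)-I(W;Z_G)\ge R\big)\ge p_0,
$$

*then some design satisfies $\Pr(I_b-I_e\ge R)\ge q$.*

## IV. Secure Transmission Design

### A. The Noise Covariance

Theorem 1 reduces the coding problem to the finite-dimensional optimization (2). The following result, proved in Appendix D, simplifies it further.

**Proposition 3.** *Fix $R$, $K$ and $\operatorname{tr}Q$, and minimize $\Pr(I_b-I_e<R)$ over $Q$.*

1. *If $r=1$, some minimizer has all its nonzero eigenvalues equal. If also $M=1$, a multiple of the identity is a minimizer.*
2. *If $\nu=0$ and $N=r+M$, a multiple of the identity is a minimizer.*

### B. Adaptive and Non-Adaptive Encoders

The model of [9] has $N\ge2$, $r=M=1$, $\nu=0$ and $\tau=P\|\mathbf h\|^2$. Put $\lambda=(N-1)(\epsilon^{1/(1-N)}-1)$, and enlarge $\tau_0$ so that $\tau_0>\lambda$. Appendix E gives the following consequences.

**Corollary 1.** *In this model:*

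1. *For $\tau\ge\tau_0$,*
$$
C(\epsilon)=2\log\frac{1+\tau}{\sqrt{\lambda\tau}+\sqrt{1+\tau-\lambda}}. \tag{5}
$$
2. *For $R>\log(1+\tau_0)$, we have $C(\epsilon)\ge R$ if and only if $\tau\ge\big(\sqrt{e^R\lambda}+\sqrt{e^R-1}\big)^2$.*
3. *For $\mathbf h\sim\mathcal{CN}(0,I)$,*
$$
0\le\mathbb E_{\mathbf h}[C(\epsilon)-C_{\rm AN}(\epsilon)]\le\frac{\log(1+\tau_0)}{N!}\Big(\frac{\tau_0}{P}\Big)^N .
$$

The expressions in the first two parts are the adaptive rate and the non-adaptive on-off threshold derived in [9]. The new statement is that no code improves on them. In particular, the high SNR loss $2\log(1+\sqrt\lambda)$ found there cannot be avoided.

Some threshold is necessary in Theorem 1. For $0<\tau\le\lambda$ we have $C_{\rm AN}(\epsilon)=0$. Concentrating the power in a fraction smaller than $\tau/\lambda$ of the block, a form of the bursting used in [22], gives a positive rate.

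## V. Conclusion

Above a finite SNR, no code outperforms Gaussian signaling with null-space artificial noise against an i.i.d. Rayleigh eavesdropper. This identifies the secrecy outage capacity for all antenna configurations in that regime. The threshold supplied by the proof is large, and we have not optimized it. We do not determine the capacity below it, or for correlated or Rician eavesdroppers.

## Appendix

### A. Proposition 1

Write $D(U|V)$ for the conditional relative entropy of $U$ given $V$ from a fixed i.i.d. centered Gaussian reference law. Unless otherwise stated, the reference covariance is $\mathbb E[UU^\dagger]$, so that

$$
h(U|V)=\log\det\big(\pi e\,\mathbb E[UU^\dagger]\big)-D(U|V).
$$

We use four standard facts.

- **(F1)** $D(U|V,V')=D(U|V)+I(U;V'|V)$. Passing $U$ and its reference through the same channel does not increase $D$.
- **(F2)** If the reference covariance is $sI$, adding independent $\mathcal{CN}(0,s'I)$ noise to $U$ and to the reference multiplies $D$ by at most $s/(s+s')$. This is the entropy decay given by the Gaussian logarithmic Sobolev inequality [23].
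- **(F3)** If $n'\sim\mathcal{CN}(0,s'I)$ is independent of $(U,\xi,V)$, then $D(U-\xi+n'|V)\le D(U|V)+\mathbb E\|\xi\|^2/s'$. The reference on the left is that of $U$ convolved with the noise. This follows from the chain rule for the pair $(U,U-\xi+n')$ and convexity.
- **(F4)** If orthogonal projections $P_j$ and numbers $c_j\ge0$ satisfy $\sum c_jP_j\preceq I$, then $\sum c_jD(P_jU)\le D(U)$ for an isotropic reference. This is the entropic Brascamp–Lieb inequality [18], [19]. The case $\preceq$ follows from the case of equality by adding rank-one terms.

Set

$$
\eta=\frac1{8b},\qquad \rho=\frac\eta4,\qquad \alpha_2=\frac1{2b},\qquad \alpha_1=\rho\alpha_2,\qquad \beta=\frac{\alpha_2}4 .
$$

The hypothesis on $\sigma$ reads $\sigma^2\le\alpha_1/32$.

*Step 1: A posterior sample.* Draw $u'$ from the law of $u$ given $(W,Y)$, using fresh randomness. Put

$$
\xi=u-u',\qquad m=\mathbb E\|\xi\|^2,\qquad J=I(u;Y|u',W),\qquad \ell(A)=2\operatorname{Re}\mathbb E[\xi^\dagger A^\dagger w].
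$$

The function $\ell$ is real-linear, and $|\ell(A)|\le2\sqrt m\,\|A\|$.

Since $u$ and $u'$ are conditionally i.i.d. given $(W,Y)$,

$$
I(u;Y|W)=I(u;u'|W)+J,\qquad J=I(u';Y|u,W)=D(n_0|u,u',W). \tag{6}
$$

Let $\hat u=\mathbb E[u|W,Y]$. Writing $n_0=(Y-\hat u)+(\hat u-u)$ gives

$$
\mathbb E[n_0^\dagger\xi]=-\mathbb E\|u-\hat u\|^2=-m/2.
$$

By Cauchy–Schwarz, $\mathbb E\|\mathbb E[n_0|u,u',W]\|^2\ge m/4$. A law with mean $\mu$ has divergence at least $\mu^\dagger\Sigma^{-1}\mu$ from $\mathcal{CN}(0,\Sigma)$. Hence

$$
J\ge\frac m{4\sigma^2}. \tag{7}
$$

*Step 2: Two auxiliary receivers.* Fix $A\in\{A_1,A_2\}$, and write $S=A^\dagger A$, $Z=Z_A$ and $L=A^\dagger(I+AA^\dagger)^{-1}$. For $i=1,2$, define

$$
O_i=u+\alpha_iA^\dagger w+n_i,\qquad n_i\sim\mathcal{CN}\big(0,\alpha_i(I-\alpha_iS)\big),
$$

with fresh noise. Then $O_i-u$ has second moment $\alpha_iI$, and $O_i$ has second moment $(1+\alpha_i)I$. Since $I(W;O_i)-I(W;Z)\le I(W;O_i|Z)\le h(O_i|Z)-h(n_i)$,

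$$
f(A)\le[h(Y)-h(O_i)]+[h(O_i|W)-h(Y|W)]+[h(O_i|Z)-h(n_i)]. \tag{8}
$$

The first bracket equals

$$
\log\det(I+\Sigma)-r\log(1+\alpha_i)+D(O_i)-D(Y).
$$

For the second, let $E_i=D(O_i-u'|u',W)$, taken with reference covariance $\alpha_iI$. Expanding $\mathbb E\|O_i-u'\|^2$ gives

$$
h(O_i|u',W)=r\log(\pi e\alpha_i)+m/\alpha_i+\ell(A)-E_i.
$$

Given $(u,W)$, the pair $(Y,u')$ is independent of $(w,n_i)$. Thus $I(O_i;u'|W)\le I(u;u'|W)$. Using $h(Y|W)=h(n_0)+I(u;Y|W)$ and (6), the second bracket is at most

$$
r\log\alpha_i-\log\det\Sigma+m/\alpha_i+\ell(A)-E_i-J.
$$

For the third, put $\bar n_i=(I-\alpha_iS)^{-1}n_i$ and $U_i=u-LZ+\bar n_i$. We have

$$
O_i=(I-\alpha_iS)(u+\bar n_i)+\alpha_iA^\dagger Z.
$$

The second moments of $u-LZ$ and $\bar n_i$ are $(I+S)^{-1}$ and $\alpha_i(I-\alpha_iS)^{-1}$. The third bracket therefore equals

$$
h(U_i|Z)-h(\bar n_i)=r\log(1+1/\alpha_i)-\varphi(A)-D(U_i|Z).
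$$

With $\psi(A)=f(A)-I_b+\varphi(A)-\ell(A)$, inequality (8) becomes

$$
\psi(A)\le m/\alpha_i-J-E_i+D(O_i)-D(Y)-D(U_i|Z),\qquad i=1,2. \tag{9}
$$

The troublesome term is $D(O_i)$. We control it in each bound using the negative terms of the other.

*Step 3: Controlling $D(O_1)$.* Let $n'$ be fresh Gaussian noise of covariance $(1-\rho)\alpha_1I-\Sigma\succeq(\alpha_1/2)I$, and set

$$
V=\alpha_1A^\dagger w+\rho n_2+n'=\rho(O_2-u')-\rho\xi+n'.
$$

Then $Y+V$ has the law of $O_1$. By the chain rule and (F1),

$$
D(O_1)-D(Y)\le D(V|Y)\le D(V|Y,u',W).
$$

With reference covariance $\alpha_2I$, we also have

$$
D(O_2-u'|Y,u',W)=E_2+I(O_2;Y|u',W)\le E_2+J.
$$

Split $n'$ into two independent parts of covariance $(\alpha_1/4)I$ and an independent remainder. Apply (F2) to $\rho(O_2-u')$ with the first part. Its reference covariance is $\rho\alpha_1I$, so the contraction factor is at most $4\rho=\eta$. Then apply (F3) with the second part and the shift $\rho\xi$, and (F1) with the remainder. This gives

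$$
D(O_1)-D(Y)\le\eta\,(E_2+J+m/\alpha_2). \tag{10}
$$

*Step 4: Controlling $D(O_2)$.* Let $(\tilde u,\tilde w)=(u+n_u,w+n_w)$, with fresh noise of covariance $\beta I$. Put $\Delta=D(\tilde u,\tilde w)$, which is finite and does not depend on $A$. With $\tilde Z=A\tilde u+\tilde w$, the chain rule gives

$$
s(A):=\Delta-D(\tilde Z)=D(\tilde u-L\tilde Z|\tilde Z)\ge0 .
$$

Let $\zeta=An_u+n_w$. Then $\tilde Z=Z+\zeta$ and

$$
\tilde u-L\tilde Z=u-LZ+(n_u-L\zeta).
$$

The noise $n_u-L\zeta$ is independent of $\zeta$. Its covariance is $\beta(I+S)^{-1}\succeq2\alpha_1I$, which dominates the covariance of $\bar n_1$. Conditioning on $(Z,\zeta)$ and using (F1), we obtain

$$
s(A)\le D(U_1|Z). \tag{11}
$$

Similarly, $\beta(I+\alpha_2^2S)\preceq\alpha_2(I-\alpha_2S)$. Thus $O_2$ has the law of $\tilde u+\alpha_2A^\dagger\tilde w$ plus independent Gaussian noise, and

$$
D(O_2)\le D(\tilde u+\alpha_2A^\dagger\tilde w)=:d(A). \tag{12}
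$$

Let $P_A$ be the orthogonal projection onto the graph $\{(x,Ax)\}$. Its quadratic form at $(x,y)$ is

$$
(x+A^\dagger y)^\dagger(I+A^\dagger A)^{-1}(x+A^\dagger y).
$$

Observing $\tilde Z$ is equivalent to applying $I-P_{-A}$ to $(\tilde u,\tilde w)$. The observation in (12) is equivalent to applying $P_{\alpha_2A}$.

Each $\alpha_2A_j$ lies on the segment joining $-A_1$ and $-A_2$. Convexity of the squared norm gives $P_{\alpha_2A_j}\preceq b(P_{-A_1}+P_{-A_2})$, and hence

$$
\frac12\sum_j(I-P_{-A_j})+\frac1{4b}\sum_jP_{\alpha_2A_j}\preceq I.
$$

By (F4),

$$
d(A_1)+d(A_2)\le2b\,[s(A_1)+s(A_2)]. \tag{13}
$$

*Step 5: Combining the bounds.* Average (9) with weights $1-\eta$ for $i=1$ and $\eta$ for $i=2$, and insert (10)–(12). The coefficient of $E_2$ is nonpositive, and that of $J$ is at most $-1/2$. Therefore

$$
\psi(A)\le\frac{2m}{\alpha_1}-\frac J2+\eta d(A)-(1-\eta)s(A)\le-\frac m{16\sigma^2}+\eta d(A)-(1-\eta)s(A),
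$$

where the last step uses (7) and $\sigma^2\le\alpha_1/32$.

Now sum over $A_1,A_2$ with weights $k_1,k_2$. By (13), the terms in $d$ and $s$ contribute at most

$$
\Big(3\eta b-\frac{1-\eta}2\Big)[s(A_1)+s(A_2)]\le0.
$$

The left side of (4) is thus at most

$$
2\sqrt m\,\|k_1A_1+k_2A_2\|-\frac m{8\sigma^2}\le8\sigma^2\|k_1A_1+k_2A_2\|^2. \qquad\blacksquare
$$

### B. Proposition 2

Here $c$ and $C$ denote positive constants that depend only on $N,M,r,\nu_1,c_0,p_0$. A large constant $\Lambda$ is chosen at the end, and $\tau_0$ is chosen after $\Lambda$. The constants $c$ and $C$ never depend on $\Lambda$.

*Step 1: Normalization.* Let $K=\mathbb E[uu^\dagger]$ for the given encoder, and let $I_b$ be the corresponding Gaussian rate. Since $q>0$, we have $R\le I(W;Y)\le I_b$. Hence $\det(T^{-1}+K)\ge e^{-c_0}$.

For $\tau\ge1$, the eigenvalues of $T^{-1}+K$ are at most $2$. It follows that, for large $\tau$,

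$$
K\succeq\kappa I,\quad \kappa=2^{-r}e^{-c_0},\qquad t:=I_b-R\in[0,t_1],\quad t_1=c_0+r\log2 .
$$

Write $v=Bu+v^\perp$ with $\mathbb E[v^\perp u^\dagger]=0$, and let $Q=\mathbb E[v^\perp v^{\perp\dagger}]$. Then

$$
\operatorname{tr}K+\operatorname{tr}Q+\delta_0\le1,\qquad \delta_0:=\operatorname{tr}(BKB^\dagger)\ge\kappa\|B\|^2. \tag{14}
$$

Bob equivalently observes $K^{-1/2}u$ in noise of covariance $\Sigma=K^{-1/2}T^{-1}K^{-1/2}$. We have $\Sigma\preceq\sigma^2I$ with $\sigma^2=1/(\kappa\tau)$, and $I_b=\log\det(I+\Sigma^{-1})$.

Call $G$ *protected* if $I(W;Y)-I(W;Z_G)\ge R$. Let $\Pi\preceq I$ be the error covariance of the best time-invariant linear estimate of $K^{-1/2}u$ from $Z_G$. For protected $G$, the standard bound through $I(W;Y|Z_G)$ (see [3]) gives

$$
R\le\log\det(\Sigma+\Pi)-\log\det\Sigma.
$$

If $\pi_i$ are the eigenvalues of $\Pi$, then

$$
e^{-t}\le\det\big(I-(I-\Pi)^{1/2}(I+\Sigma)^{-1}(I-\Pi)^{1/2}\big)\le\prod_i\frac{\sigma^2+\pi_i}{1+\sigma^2}.
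$$

Every factor is at most one. With $b=2e^{t_1}$ and $\sigma^2\le1/b$, we conclude that

$$
\Pi\succeq I/b,\qquad -\log\det\Pi\le t+rb\sigma^2. \tag{15}
$$

If $\Xi=G_2QG_2^\dagger+\nu I$ is singular with positive probability, it is singular almost surely. Eve then almost surely observes a nonzero linear functional of $u$ without noise, so $\Pi$ is singular. This contradicts (15) and $q>0$. Hence $\Xi$ is almost surely invertible.

For fixed $G_2$, the channel now has the form (3), with input $K^{-1/2}u$ and

$$
w=\Xi^{-1/2}(G_2v^\perp+n_e),\qquad A=\Xi^{-1/2}(G_1+G_2B)K^{1/2}.
$$

Note that $w$ does not depend on $G_1$. Define

$$
\mathcal S=\{A:f(A)\ge R\},\qquad \Omega=\{A:\varphi(A)\le t\}.
$$

Protection is a Borel condition by lower semicontinuity of mutual information, and $q=\Pr(A\in\mathcal S)$. Since $\Pi=(I+A^\dagger A)^{-1}$, (15) gives

$$
A\in\mathcal S\quad\Longrightarrow\quad I+A^\dagger A\preceq bI,\qquad\varphi(A)\le t+rb\sigma^2. \tag{16}
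$$

The conditional density of $A$ is

$$
p(A)=p_{\max}\exp\big(-\|\Xi^{1/2}AK^{-1/2}-G_2B\|^2\big),\qquad p_{\max}=\frac{(\det\Xi)^r}{\pi^{rM}(\det K)^M}\le C(1+\|G_2\|)^{2rM}. \tag{17}
$$

Thus $p_0\le C\operatorname{vol}\{\varphi\le t+rb\sigma^2\}$, which forces $t\ge c$ for small $\sigma$.

Consequently, every $E$ with $\varphi(E)=t$ has $c\le\|E\|\le C$. For such $E$, the increasing function $\rho\mapsto\varphi(\rho E)$ has derivative in $[c,C]$ and second derivative bounded by $C$ on $[1/2,2]$. In particular, (16) shows that

$$
\rho E\in\mathcal S\quad\Longrightarrow\quad|\rho|\le1+C\sigma^2. \tag{18}
$$

*Step 2: Opposite rays.* Fix $\Lambda\ge1$ and let $\sigma$ be sufficiently small. We claim that if $\varphi(E)=t$, $x>0$ and $(1+x)E\in\mathcal S$, then

$$
-(1-y)E\notin\mathcal S\qquad\text{for every }y\le x+\Lambda x^2. \tag{19}
$$

Suppose that both $A_1=(1+x)E$ and $A_2=-(1-y)E$ belong to $\mathcal S$. If $-y>x$, replace $(E,x,y)$ by $(-E,-y,-x)$. By (18), we may then assume

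$$
x\le C\sigma^2,\qquad -x\le y\le x+\Lambda x^2\le2x.
$$

Let $g$ be the derivative of $\varphi(\rho E)$ at $\rho=1$. Taylor's theorem gives

$$
\varphi(A_1)-t\ge gx-Cx^2,\qquad \varphi(A_2)-t\ge-gx-C\Lambda x^2.
$$

Apply Proposition 1 with weights $1+\delta$ and $1-\delta$, where $0\le\delta\le1/2$. Since $f(A_j)\ge I_b-t$,

$$
2\delta gx-C_1\Lambda x^2\le C\sigma^2(\delta+x)^2
$$

for a constant $C_1$ of the same kind as $C$. Take $\delta=(C_1+1)\Lambda x/(2g)$, which is at most $1/2$ for small $\sigma$. We obtain $\Lambda x^2\le C\sigma^2\Lambda^2x^2$. This is false for small $\sigma$, proving (19).

*Step 3: Integration over lines.* Let $d=2rM$ be the real dimension of the space of $A$. For $\varphi(E)=t$, put

$$
j(E)=\int_{\mathbb R}(\mathbf 1_{\mathcal S}-\mathbf 1_\Omega)(\rho E)\,p(\rho E)\,|\rho|^{d-1}\,d\rho .
$$

Write $E'=\Xi^{1/2}EK^{-1/2}$, $F=G_2B$ and $\omega=4\|E'\|\|F\|$. We show that

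$$
j(E)\le Cp_{\max}\,\omega^2/\Lambda. \tag{20}
$$

If no point of $\mathcal S$ on this line has $|\rho|>1$, then $j(E)\le0$. Otherwise let $1+x$ be the supremum of $|\rho|$ over such points. After changing the sign of $E$, assume that it is approached with $\rho>0$. Passing to the limit in (19) shows that, on this line, $\mathcal S$ is contained in

$$
-(1-y)\le\rho\le1+x,\qquad y=x+\Lambda x^2.
$$

If $\omega>1$, then $j(E)\le Cp_{\max}x\le Cp_{\max}\sigma^2\omega^2$. This gives (20) once $\sigma^2\le1/\Lambda$.

If $\omega\le1$, put $p_*=p_{\max}\exp(-\|E'\|^2-\|F\|^2)$. By (17),

$$
p(\rho E)\le e^\omega p_*\quad(1\le|\rho|\le2),\qquad p(\rho E)\ge e^{-\omega}p_*\quad(|\rho|\le1).
$$

For sufficiently large $\Lambda$, it follows that

$$
j(E)\le p_*\big[e^\omega(x+Cx^2)-e^{-\omega}(y-Cx^2)\big]\le p_*\big[3\omega x-\Lambda x^2/3\big]\le7p_{\max}\omega^2/\Lambda.
$$

This proves (20).

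In polar coordinates, $\Pr(A\in\mathcal S|G_2)-\Pr(A\in\Omega|G_2)$ is half the integral of $\|E\|^dj(E)$ over the directions $E/\|E\|$. Moreover,

$$
p_{\max}\omega^2\le C(1+\|G_2\|)^{2rM+4}\|B\|^2.
$$

Averaging over $G_2$ gives

$$
q\le\Pr(\varphi(A)\le t)+C\|B\|^2/\Lambda. \tag{21}
$$

*Step 4: Removing the shift.* Let $A_0=\Xi^{-1/2}G_1K^{1/2}$. We claim that

$$
\Pr(\varphi(A)\le t)\le\Pr(\varphi(A_0)\le t). \tag{22}
$$

Condition on $G_2$ and rotate Eve's coordinates so that $\Xi$ is diagonal. The rows $a_i$ of $A$ are then independent shifted Gaussians. If $A_{-i}$ denotes the other rows,

$$
\varphi(A)=\varphi(A_{-i})+\log\big(1+a_i(I+A_{-i}^\dagger A_{-i})^{-1}a_i^\dagger\big).
$$

Given $A_{-i}$, the set of $a_i$ with $\varphi(A)\le t$ is therefore a centered ellipsoid or is empty. Anderson's inequality [20] states that shifting a centered Gaussian cannot increase the probability of a symmetric convex set. Removing the row means one at a time proves (22).

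*Step 5: Reusing the saved power.* By (14), $((1+\delta_0)K,Q)$ is a design. Relative to $(K,Q)$, Bob's mutual information increases by at least

$$
r\log\big(1+\delta_0/(1+\sigma^2)\big).
$$

Eve's mutual information is $\varphi(\sqrt{1+\delta_0}\,A_0)$. When $\varphi(A_0)\le t_1+1$, it exceeds $\varphi(A_0)$ by at most

$$
r\log\big(1+\delta_0(1-e^{-t_1-1})\big).
$$

For small $\sigma$, the difference between these increments is at least $c_1\delta_0$, where $c_1=e^{-t_1-1}/4$. The new design thus has secrecy rate at least $R$ whenever $\varphi(A_0)\le t+c_1\delta_0$.

It remains to bound the probability gained. Let $\mathcal E=\{\|G_2\|\le a,\ \det\Xi\ge1/a\}$. By (16) and (17),

$$
p_0\le\Pr(\|G_2\|>a)+Ca^{-r}+\Pr(\mathcal E).
$$

For a sufficiently large constant $a$, we get $\Pr(\mathcal E)\ge p_0/2$. On $\mathcal E$, the conditional density of $A_0$ is at least $c$ throughout $\{\varphi\le t_1+1\}$. The shell $\{t<\varphi\le t+c_1\delta_0\}$ has volume at least $c\delta_0$, by the radial estimates in Step 1.

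Combining these facts with (14), (21) and (22), the new design supports $R$ with probability at least

$$
\Pr(\varphi(A_0)\le t)+c\delta_0\ge q+(c\kappa-C/\Lambda)\|B\|^2.
$$

This is at least $q$ when $\Lambda$ is large enough. $\blacksquare$

### C. Theorem 1

*Achievability.* This is the usual random binning argument. Let $0<R<R_1<C_{\rm AN}(\epsilon)$, and choose a design with $\Pr(I_b-I_e<R_1)\le\epsilon+\delta/2$. Use a Gaussian codebook with message rate $R$ and randomization rate $R_e=I_b-(R+R_1)/2$, together with independent artificial noise.

The total rate is below $I_b$, so Bob's expected error probability tends to zero. This remains true after a slight reduction of $K$, which makes the power constraint hold with probability tending to one.

For each $G$ outside the outage event, $I_e<R_e$. Let $\imath$ be the unnormalized information density between a codeword and Eve's output. The soft-covering bound (see [24]) gives

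$$
\mathbb E_{\rm code}[nI(W;Z_G)]\le\mathbb E\log(1+e^{\imath-nR_e})\longrightarrow0 .
$$

Markov's inequality and bounded convergence over $G$ then yield one codebook meeting all the requirements. Hence $C(\epsilon)\ge C_{\rm AN}(\epsilon)$.

*Converse.* For the design $K=I/N$, $Q=I/N$, we have $I_b\ge\log\det T-r\log N$. Its $I_e$ is almost surely finite at $\nu=\nu_0$ and decreases with $\nu$. Therefore

$$
C_{\rm AN}(\epsilon)\ge\log\det T-c_0
$$

for a constant $c_0$ depending only on the parameters in the theorem. Take $\tau_0$ from Proposition 2 with $p_0=(1-\epsilon)/2$.

Suppose that some $R>C_{\rm AN}(\epsilon)$ is $\epsilon$-achievable, and choose $R'$ strictly between them. By Fano's inequality, for small $\delta$ and large $n$ there is an encoder with

$$
\Pr\nolimits_G\big(I(W;Y)-I(W;Z_G)\ge R'\big)\ge1-\epsilon-\delta.
$$

Proposition 2 gives $p_{\rm AN}(R')\le\epsilon+\delta$. Letting $\delta\to0$ yields $R'\le C_{\rm AN}(\epsilon)$, a contradiction. $\blacksquare$

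### D. Proposition 3

Put $t=I_b-R$. We may assume $t>0$ and $K\ne0$, the other cases being trivial. By unitary invariance, take $Q=\operatorname{diag}(q_i)$.

*Part 1.* Here $K$ is a scalar. Let $x=(e^t-1)/K$. By [25], the outage probability is the sum of the coefficients of $z^0,\dots,z^{M-1}$ in

$$
e^{x\nu(z-1)}\prod_i\frac{1+xq_iz}{1+xq_i}. \tag{23}
$$

We use the two-variable argument of Hoeffding [26]. Among the minimizers, choose one with the fewest positive entries. With $q_i+q_j$ and the other entries fixed, the outage probability is a linear-fractional function of $q_iq_j$.

If $q_i$ and $q_j$ were positive and unequal, this function would have an interior minimum and would therefore be constant. We could then make one entry zero, a contradiction. For $M=1$, the outage probability is $e^{-x\nu}\prod_i(1+xq_i)^{-1}$, which is minimized by equal entries.

*Part 2.* A singular $Q$ has outage probability one, so write $q_i=e^{2x_i}$. By approximation, assume $K\succ0$. The matrix $\Gamma=G_2^{-1}G_1$ has density proportional to $\det(I+\Gamma^\dagger\Gamma)^{-N}$. Substituting $\Gamma=\operatorname{diag}(e^{x_i})A$ gives

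$$
\Pr(I_e\le t)=\text{const}\cdot e^{2r\sum_ix_i}\int_{\mathcal D}e^{-\chi(x,A)}\,dA,
$$

where

$$
\mathcal D=\{A:\varphi(AK^{1/2})<t\},\qquad\chi(z,A)=N\varphi\big(\operatorname{diag}(e^{z_i})A\big),\quad z\in\mathbb C^M.
$$

The function $\varphi$ is the logarithm of a sum of squared moduli of minors. Hence $\chi$ is plurisubharmonic and $\mathcal D$ is a bounded balanced pseudoconvex domain. Also, $\chi$ is invariant under $A\mapsto e^{i\theta}A$. Under these conditions, Berndtsson's theorem [27] states that $-\log\int_{\mathcal D}e^{-\chi(z,A)}dA$ is plurisubharmonic in $z$. It does not depend on $\operatorname{Im}z$, so it is convex in $x$.

Thus $\log\Pr(I_e\le t)$ is concave and symmetric in $x$, and replacing $Q$ by $(\det Q)^{1/M}I$ does not decrease it. Increasing this matrix to $(\operatorname{tr}Q/M)I$ does not decrease it either. $\blacksquare$

### E. Corollary 1

Write $K=\Phi$. Proposition 3 and (23) give

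$$
C_{\rm AN}(\epsilon)=\max_{0\le\Phi<1}\log\frac{1+\tau\Phi}{1+\lambda\Phi/(1-\Phi)} .
$$

As in [9], this is at least $R>0$ exactly when

$$
\tau\ge\min_\Phi\Big(\frac{e^R-1}{\Phi}+\frac{e^R\lambda}{1-\Phi}\Big)=\big(\sqrt{e^R\lambda}+\sqrt{e^R-1}\big)^2.
$$

Solving for $R$ and applying Theorem 1 gives (5).

For the other two parts, use $C(\epsilon)\le\log(1+\tau)$. Either condition in Part 2 forces $\tau>\tau_0$, where Theorem 1 applies. In Part 3, the difference vanishes unless $\|\mathbf h\|^2<\tau_0/P$, an event of probability at most $(\tau_0/P)^N/N!$. $\blacksquare$
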